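\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\title[Entropy of injective piecewise affine maps]{Computability of
the entropy of injective piecewise affine maps of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\begin{abstract}
We prove that the entropy of an injective piecewise affine or
piecewise projective map of the plane, with algebraic coefficients,
can be computed to any precision $\epsilon$. The map need not be
continuous. This covers in particular the topological entropy of Lozi
maps and of piecewise affine homeomorphisms of a polygon. The algorithm
simply counts itineraries, of a length that depends only on $\epsilon$
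and on the number of pieces and sides. This length is a tower of
exponentials of height about $\log(1/\epsilon)$. We also prove that a
tower is unavoidable: no algorithm solves the problem in elementary time.
\end{abstract}

\maketitle

\section*{Introduction}

Piecewise affine maps are among the simplest dynamical systems to write
down: a finite list of polyhedra and matrices is enough. They are
therefore a natural test case for Milnor's question \cite{Milnor}:
given an explicit dynamical system and a precision $\epsilon$, can we
compute its entropy up to $\epsilon$?

In dimension four the answer is no, by a theorem of Koiran
\cite{Koiran}, who also asked whether the entropy of each individual
piecewise affine map is at least a computable number. In this paper we
consider injective maps of the plane. This class contains the
Lozi maps $(x,y)\mapsto(1-a|x|+by,x)$. It is also rich enough to simulate
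any reversible Turing machine \cite{Moore}, so that even reachability
is undecidable.

The obvious way to estimate the entropy $h$ is to count the number $N_n$
of itineraries of length $n$. This gives upper bounds $\frac1n\log N_n$
that converge to $h$. The difficulty is to know when to stop, since a map
might look chaotic for a very long time and then stop producing entropy.
Nor can we rely on continuity in the parameters: Yildiz \cite{Yildiz}
showed that the entropy of Lozi maps has jumps.

Two earlier results are close to ours. Jeandel \cite{Jeandel} proved that
the entropy of one-tape Turing machines is computable. Seen in the plane,
these are very special maps, which rewrite the leading digits of the two
coordinates. Buzzi \cite{Buzzi} built a Markov structure for piecewise
affine \emph{homeomorphisms} of compact surfaces, and proved that their
entropy is lower semicontinuous. In that setting, a search for horseshoes
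based on his construction should also give approximations from below,
although we have not found this stated. His arguments are ergodic, and do
not bound the length of such a search.

We will prove that the entropy is computable for all injective piecewise
affine, and even piecewise projective, maps of the plane. No assumption
of continuity, compactness or hyperbolicity is needed. In fact the obvious
method works: \emph{the numbers $\frac1n\log N_n$ converge at a rate
that does not depend on the coefficients of the map}
(Theorem~\ref{thm:uniform}). The reason is a dichotomy. If we go from a
length $g$ to a length exponential in $g$, then, up to a small error,
either the estimate has reached the true entropy or it has been divided
by two. When $h>0$, this also gives $2^{hn}\le N_n\le n^{O(1)}2^{hn}$.

Each halving of the error costs one exponential, so the uniform rate is
very slow. This is not a defect of the proof. A planar map can add one
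coordinate to the other in a single step, and we use this to build maps
of entropy zero that look chaotic for a tower of exponentials of steps.
It follows that the entropy, though computable, is not computable in
elementary time (Theorem~\ref{thm:hard}).

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:top}
recalls why counting itineraries gives the usual topological entropy
when the map is continuous. Computability is proved in
Section~\ref{sec:comp}, and the lower bounds in Section~\ref{sec:lower}.

\section{Definitions}\label{sec:def}

Logarithms are in base $2$. The letters of a word $w$ are numbered from
$0$, and $w_{[s,t)}=w_s\cdots w_{t-1}$.

\subsection*{The maps}

\begin{definition}
A \emph{system} $T$ consists of finitely many disjoint open convex sets
$P_a\subseteq\mathbb R^2$, called \emph{pieces}, and of invertible
projective transformations $T_a$ with $T_a(P_a)\subseteq\mathbb R^2$,
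such that the images $T_a(P_a)$ are pairwise disjoint. We set $T=T_a$
on $P_a$.

The system is \emph{affine} if all the $T_a$ are affine. It is
\emph{polygonal of size $q$}, where $q\ge2$, if it has at most $q$ pieces,
each an intersection of at most $q$ open half-planes.
\end{definition}

Thus $T$ is an injective partial map, and an orbit stops when it leaves
the union of the pieces. The pieces may be unbounded.

The \emph{cell} $C(w)$ of a word $w$ of length $n$ is the set of points
$z$ such that $T^iz\in P_{w_i}$ for $0\le i<n$. On this cell, $T^n$ is
the projective map $T_w=T_{w_{n-1}}\circ\dots\circ T_{w_0}$. For the
empty word, the cell is the plane and the map is the identity.

The map $T_a:P_a\to T_a(P_a)$ and its inverse are homeomorphisms between
open sets, and send segments to segments. By induction, $C(w)$ and
$T_w(C(w))$ are open and convex. If a line $\ell$ meets $C(w)$, then
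$T_w(\ell\cap C(w))$ is an open interval of a line. For distinct words
of the same length, the cells are disjoint, and so are their images.

\subsection*{The entropy}

A word is \emph{admissible} if its cell is nonempty. Let $N_n$ be the
number of admissible words of length $n$.

\begin{definition}
Put $h_n=\frac1n\log\max(N_n,1)$. The \emph{entropy} of the system is
\[ h=\lim_n h_n=\inf_n h_n. \]
\end{definition}

The limit and the infimum agree because $N_{n+m}\le N_nN_m$. For $g\ge1$,
the nonempty cells of length $g$ and their maps form a system $T^g$,
with $N_g$ pieces and entropy $gh$.

Here are two examples.
\begin{itemize}
\item For $b\neq0$, the Lozi map is an affine system of size $2$, with
pieces $\{x<0\}$ and $\{x>0\}$.
\item The map $(x,y)\mapsto(x+\delta,\,2y\bmod1)$, defined on the unit
square for a small $\delta>0$, has two pieces but is not injective. The
first coordinate acts as a clock: $N_n=2^n$ as long as $(n-1)\delta<1$,
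and $N_n=0$ afterwards. Replacing the doubling map by the baker's map
gives an injective example in dimension three. So a rate of convergence
independent of the coefficients requires both injectivity and
dimension two.
\end{itemize}

\section{A relation with the topological entropy}\label{sec:top}

The next sections do not depend on this one, which explains what they
mean for continuous maps. The formula below goes back to Misiurewicz and
Szlenk \cite{MS} on the interval. For planar homeomorphisms, see Ishii and
Sands \cite{IS} and Buzzi \cite{Buzzi}. We include a proof in the form
that we need.

Identify the plane with an open hemisphere by central projection. Lines
become arcs of great circles, and each affine bijection extends to a
homeomorphism of the sphere that sends great circles to great circles.

\begin{proposition}\label{prop:top}
Let $T$ be a polygonal affine system, and let $X$ be the closure of the
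union of its pieces in the closed hemisphere. If $T$ extends to a
continuous map $f:X\to X$, then $h_{\mathrm{top}}(f)=h$.
\end{proposition}

\begin{proof}
We use the definitions by separated and spanning sets \cite{Walters}.
The pieces cover $X$ up to finitely many great circles. By induction,
the cells of length $n$ have dense union in $X$.

Given $\delta>0$, choose $k$ great circles that cut the sphere into
regions of diameter less than $\delta$. In a cell of length $n$, their
preimages under $T^0,\dots,T^{n-1}$ lie on at most $kn$ lines. These
lines cut the cell into at most $(kn+1)^2$ parts, and two points of the
same part stay $\delta$-close for $n$ steps. Any $(n,\delta)$-separated
set can be moved slightly into the union of all these parts, so it has
at most $(kn+1)^2N_n$ points. Hence $h_{\mathrm{top}}(f)\le h$.

For the converse, let $q$ be the size of $T$. Fix $z\in X$, and let
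$\mu_n$ be the number of cells of length $n$ whose closure contains $z$.
Near $f^n(z)$, the images of these cells are disjoint sectors. They give
$\mu_n$ disjoint open arcs in the circle of directions, where we allow
an arc to be the whole circle. The pieces give a second family of at most
$q$ disjoint arcs, and $\mu_{n+1}$ is the number of intersecting pairs
with one arc in each family. This number is at most $\mu_n+q$. Indeed,
this is clear if one arc is the whole circle. Otherwise, a component of
each intersection begins where one of the two arcs begins, and each arc
plays this role for at most one pair. Thus $\mu_n\le qn$.

By compactness, there is $\delta>0$ such that every closed ball of radius
$\delta$ meets at most $qn$ cells of length $n$. If $E$ is a
$(kn,\delta)$-spanning set, we get $N_{kn}\le|E|(qn)^k$. Hence
$h\le h_{\mathrm{top}}(f)+\frac1n\log(qn)$ for every $n$.
\end{proof}

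The proposition applies to every continuous injective piecewise affine
map of a compact polygon into itself. It also applies to Lozi maps,
with $X$ the closed hemisphere. Their entropy is usually defined on the
one-point compactification of the plane. By the variational principle
this is the same number, since the map on the circle at infinity is a
homeomorphism and so has entropy zero.

\section{Computability of the entropy}\label{sec:comp}

We know that $h\le h_n$, so our task is to bound $N_n$ in terms of $h$.

We first reduce the problem to counting the orbits that go from one
fixed line to another (Proposition~\ref{prop:lines}). At each time,
such an orbit lies on two intervals, one determined by its past and the
other by its future. If both intervals extend far enough on both sides,
we attach to this time a label from a finite set, called a gate.
Under an additional condition, the word read between two occurrences of
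the same gate is a loop (Lemma~\ref{lem:loop}). Loops can be
concatenated freely, so their number is controlled by $h$. At the other
times, the orbit is in an extreme position on one of the two intervals,
which leaves only two choices for a letter. We then describe the word
either forwards or backwards, whichever is cheaper
(Proposition~\ref{prop:count}).

Several ingredients have classical counterparts. Cutting and pasting
at a repeated label is the method of crossing sequences of Hennie
\cite{Hennie}, used for entropy in \cite{Jeandel}. Loops are a form of
horseshoe. The fact that extreme choices carry little entropy is familiar
from \cite{Hofbauer,Buzzi}.

\subsection{Lines are enough}

\begin{definition}
A word $w$ \emph{connects} a line $\ell$ to a line $\ell'$ if
$T_w(\ell\cap C(w))$ meets $\ell'$ in exactly one point. We denote by
$c_m$ the maximum, over all pairs of lines, of the number of words of
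length $m$ that connect the first to the second.
\end{definition}

These words are the analogue of the generalized diagonals of a polygonal
billiard \cite{Katok}.

\begin{proposition}\label{prop:lines}
For a polygonal system of size $q$ and for $n\ge1$,
\[ N_n\le 9q^4n^2\max_{m<n}c_m. \]
\end{proposition}

\begin{proof}
Move the sides of each piece $P_a$ slightly inwards, and intersect with a
large closed square. This gives compact polygons $P'_a\subset P_a$,
defined by at most $q(q+4)\le3q^2$ lines in total. There are finitely
many admissible words $w$ of length $n$, so we can ensure that all the sets
\[ C'(w)=\{z: T^iz\in P'_{w_i}\text{ for }0\le i<n\} \]
are nonempty. They are compact and convex, and $C'(w)\subset C(w)$.

Let $z$ be an extreme point of $C'(w)$. Whenever $T^iz$ lies on one of the
lines defining $P'_{w_i}$, pull this line back to a line through $z$. We
obtain at least two distinct lines in this way, as otherwise $C'(w)$ would
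contain a short segment centered at $z$. So there are times
$s\le t<n$ and defining lines $\ell,\ell'$ such that $T^sz\in\ell$,
$T^tz\in\ell'$, and $w_{[s,t)}$ connects $\ell$ to $\ell'$.

The data $(s,t,\ell,\ell',w_{[s,t)})$ determine the point $T^tz$. Since
$T$ is injective, they determine $z$, and hence $w$.
\end{proof}

\subsection{Gates and loops}

In this subsection and the next, the pieces are arbitrary open convex
sets. We fix an order on the letters.

\begin{definition}
A \emph{gate} is a triple of letters $\lambda=(v,a,b)$, with $a<b$, such
that its two \emph{posts}
\[ P_v\cap T(P_a)\qquad\text{and}\qquad P_v\cap T(P_b) \]
are nonempty. A set \emph{spans} $\lambda$ if it meets both posts. A
line $\ell$ \emph{passes through} $\lambda$ if the posts lie in opposite
open half-planes bounded by $\ell$. We then call $\ell\cap P_v$ a
\emph{chord} of $\lambda$.

A word $y$ is a \emph{loop} at $\lambda$ if, for every chord $\gamma$ of
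$\lambda$, the set $T_y(\gamma\cap C(y))$ contains a chord of $\lambda$.
\end{definition}

The posts are disjoint open convex sets, so some line passes through
$\lambda$. Such a line meets every convex set that spans $\lambda$. In
particular, chords exist and are nonempty. Note that the empty word is a
loop.

\begin{lemma}\label{lem:few}
There are at most $2^{hk}$ loops of length $k$ at a given gate.
\end{lemma}

\begin{proof}
Loops are admissible. The identity
\[ T_{yy'}(\gamma\cap C(yy'))
   =T_{y'}\bigl(T_y(\gamma\cap C(y))\cap C(y')\bigr) \]
shows that a concatenation of loops at $\lambda$ is a loop at $\lambda$.
If there are $L$ loops of length $k\ge1$, then $N_{jk}\ge L^j$ for all $j$.
\end{proof}

The next lemma lets us recognize a loop by following a single line.

\begin{lemma}\label{lem:loop}
Let $\lambda=(v,a,b)$ be a gate. Let $y$ be a word that begins with $v$
and ends with a letter other than $a$ and $b$. Let $v^-,v,v^+$ be distinct
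letters, and suppose that:
\begin{enumerate}
\item the cells $C(yv^-)$, $C(yv)$ and $C(yv^+)$ span $\lambda$;
\item for some line $\ell_0$ through $\lambda$, the interval
$T_y(\ell_0\cap C(y))$ lies on a line through $\lambda$, and meets
$P_{v^-}$, $P_v$, $P_{v^+}$ in this order.
\end{enumerate}
Then $y$ is a loop at $\lambda$.
\end{lemma}

\begin{proof}
Let $\ell_1$ be any line through $\lambda$. Write $\ell_i=\{f_i=0\}$ for
$i=0,1$, where $f_i$ is affine, negative on the first post and positive
on the second. For $0\le\theta\le1$, the line
\[ \ell_\theta=\{(1-\theta)f_0+\theta f_1=0\} \]
also passes through $\lambda$. Put $I_\theta=T_y(\ell_\theta\cap C(y))$.

For each $u\in\{v^-,v,v^+\}$, fix a segment in $C(yu)$ with one end in
each post. It meets $\ell_\theta$ in a single point, which depends
continuously on $\theta$. Let $p_u(\theta)\in I_\theta\cap P_u$ be the
image of this point under $T_y$.

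The three points $p_u(\theta)$ are always distinct, and lie on the line
$\ell'_\theta$ that supports $I_\theta$. The middle one is $p_v(\theta)$
for $\theta=0$, hence for all $\theta$ by continuity. The interval
$\ell'_\theta\cap P_v$ contains this middle point and neither of the other
two. Therefore
\begin{equation}\label{eq:chord}
\ell'_\theta\cap P_v\subseteq I_\theta .
\end{equation}

Now $I_\theta\subseteq T(P_d)$, where $d\notin\{a,b\}$ is the last letter
of $y$. By injectivity, $I_\theta$ misses both posts. Since the posts lie
in $P_v$, it follows from \eqref{eq:chord} that the whole line
$\ell'_\theta$ misses them. This line moves continuously, as it contains
$p_{v^-}(\theta)$ and $p_{v^+}(\theta)$. It separates the posts for
$\theta=0$, so it also separates them for $\theta=1$. By
\eqref{eq:chord}, $I_1$ contains a chord of $\lambda$.

Finally $C(y)\subseteq P_v$, so $I_1=T_y(\gamma\cap C(y))$ for the chord
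$\gamma=\ell_1\cap P_v$.
\end{proof}

\subsection{Counting the connections}

\begin{proposition}\label{prop:count}
For a system with at most $Q$ pieces, where $Q\ge2$, and for all $m\ge0$,
\[ c_m\le\bigl(Q(m+1)\bigr)^{2Q^3}\max\bigl(2^h,\sqrt{8Q}\bigr)^m . \]
\end{proposition}

\begin{proof}
Put $R=Q^3$, an upper bound on the number of gates. Fix two lines
$\ell,\ell'$, and let $w$ be a word of length $m$ that connects $\ell$
to $\ell'$. For $0\le i\le m$, put
\begin{align*}
U_i&=T_{w_{[0,i)}}\bigl(\ell\cap C(w_{[0,i)})\bigr),\\
S_i&=\{z\in C(w_{[i,m)}): T_{w_{[i,m)}}z\in\ell'\}.
\end{align*}
These are open intervals of lines. They meet in exactly one point $z_i$,
the position at time $i$ of the orbit that goes from $\ell$ to $\ell'$.
In particular their lines are distinct. The interval $U_i$ depends only
on the letters before position $i$, and $S_i$ only on the remaining ones.

The pieces that meet $U_i$ are linearly ordered along $U_i$. In the same
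way, the images $T(P_a)$ that meet $S_i$ are ordered along $S_i$. For
$i\ge1$, one of these is $T(P_{w_{i-1}})$, which contains $z_i$. We call
an element of a finite ordered set \emph{extreme} if it is the first
or the last.

\smallskip\noindent\emph{Gates along the orbit.}
Let $0<i<m$. Suppose that $P_{w_i}$ is not extreme along $U_i$, and that
$T(P_{w_{i-1}})$ is not extreme along $S_i$. Let $a<b$ be the letters of
the two extreme images along $S_i$, and put $\lambda(i)=(w_i,a,b)$. Since
$S_i\subseteq P_{w_i}$, this is a gate. We claim that
\begin{equation}\label{eq:gate}
\text{$S_i$ spans $\lambda(i)$, and the line of $U_i$ passes through
$\lambda(i)$.}
\end{equation}
The first part is clear. For the second, $U_i$ leaves $P_{w_i}$ on both
sides, so it contains the whole intersection of its line with $P_{w_i}$.
Since $U_i\subseteq T(P_{w_{i-1}})$ and $w_{i-1}\notin\{a,b\}$, this line
misses the posts. It crosses $S_i$ at $z_i$, which lies between the two
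posts along $S_i$. So it separates the posts.

\smallskip\noindent\emph{The skeleton of $w$.}
We scan the positions $i<m$ from left to right, starting at $0$, and
record triples $(s,t,\lambda)$. At position $i$, let $V_i$ be the set of
letters $u$ such that
\begin{itemize}
\item $P_u$ meets $U_i$, and
\item $C(w_{[s,i)}u)$ spans $\lambda$, for every triple $(s,t,\lambda)$
recorded so far.
\end{itemize}
We order $V_i$ along $U_i$. Every recorded triple will satisfy
$\lambda=\lambda(s)$. Since $S_s\subseteq C(w_{[s,i)}w_i)$, it follows from
\eqref{eq:gate} that $w_i\in V_i$. There are three cases.
\begin{enumerate}
\item[(a)] If $w_i$ is extreme in $V_i$, go to position $i+1$.
\item[(b)] Otherwise, if $i=0$ or if $T(P_{w_{i-1}})$ is extreme along
$S_i$, go to position $i+1$.
\item[(c)] Otherwise the gate $\lambda(i)$ is defined. Let $t$ be the
largest integer in $[i,m]$ such that $w_{[i,t)}$ is a loop at
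$\lambda(i)$. Record $(i,t,\lambda(i))$ and go to position $t+1$.
\end{enumerate}
We call the final list of triples the \emph{skeleton} of $w$.

\emph{No gate is recorded twice.} Suppose that $(s,t,\lambda)$ has been
recorded, and that case (c) occurs at a position $i>t$ with
$\lambda(i)=\lambda$. We apply Lemma~\ref{lem:loop} to $y=w_{[s,i)}$ and
$v=w_s=w_i$. The last letter $w_{i-1}$ of $y$ differs from $a$ and $b$, by
the definition of $\lambda(i)$. As $w_i$ is not extreme in $V_i$, there are
letters $v^-,v^+\in V_i$ on either side of it, and condition (1) holds by
the definition of $V_i$. Let $\ell_0$ be the line of $U_s$. Then
$T_y(\ell_0\cap C(y))$ contains $U_i$, so condition (2) follows from
\eqref{eq:gate} at times $s$ and $i$. Thus $w_{[s,i)}$ is a loop at
$\lambda$, which contradicts the maximality of $t$.

A skeleton therefore has at most $R$ triples. Each gate is either absent
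or comes with one pair $1\le s\le t\le m$, so there are at most
$(m+1)^{2R}$ skeletons.

\smallskip\noindent\emph{The words with a given skeleton.}
Fix a skeleton. Let $O$ be the set of positions that lie in none of its
intervals $[s,t)$, and let $k=|O|$. By Lemma~\ref{lem:few}, there are at
most $2^{h(m-k)}$ choices for the letters outside $O$. Fix these letters
as well.

Let $F$ be the set of positions where case (a) occurs. Let $B$ be the set
of positions $i-1$ such that $i\ge1$ and case (b) occurs at $i$. Both are
subsets of $O$. Indeed, the position before a scanned one either falls
under (a) or (b), or is the endpoint $t$ of a triple. Apart from at most
$R$ such endpoints, every position of $O$ falls under (a) or (b). Hence
\[ |F|+|B|\ge k-R-1. \]

Given $F$, we can rebuild $w$ from left to right. The skeleton and the
letters before position $i$ determine $V_i$, so there are at most two
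choices for $w_i$ when $i\in F$. Given $B$, we can instead rebuild $w$ from
right to left. The letters after position $i$ determine $S_{i+1}$, so there
are at most two choices for $w_i$ when $i\in B$. In both cases, the other
positions of $O$ have at most $Q$ choices each.

One of the two sets has size $p\ge(k-R-1)/2$. There are at most
$2\cdot2^k$ ways to specify this set and the direction. Each leaves at most
\[ 2^pQ^{k-p}\le(2Q)^{k/2}Q^{(R+1)/2} \]
words. So the number of words with the given skeleton is at most
\[ 2Q^{(R+1)/2}(8Q)^{k/2}\,2^{h(m-k)}
   \le Q^{2R}\max\bigl(2^h,\sqrt{8Q}\bigr)^m . \]
Multiplying by the number of skeletons gives the result.
\end{proof}

\subsection{The main theorems}

We now apply this bound to an iterate of the system. The square root
gives the dichotomy announced in the introduction.

\begin{theorem}\label{thm:half}
For a polygonal system of size $q$, for all $g\ge1$ and all $n\ge q^g$,
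\[ h_n\le\max\Bigl(h,\ \frac{h_g}2+\frac2g\Bigr)
        +6q^{3g}\,\frac{\log n}{n}. \]
\end{theorem}

\begin{proof}
Let $\alpha$ be the maximum in the statement, and let $Q=\max(N_g,2)$.
Then $Q\le q^g\le n$ and $Q\le2\cdot2^{gh_g}$. Hence
$\max(2^{gh},\sqrt{8Q})\le2^{g\alpha}$.

Let $m<n$, and write $m=r+gm'$ with $0\le r<g$. Consider a word of length
$m$ that connects $\ell$ to $\ell'$, and let $y$ be its prefix of length
$r$. The rest of the word is a word of length $m'$ for the system $T^g$,
which connects the line of $T_y(\ell\cap C(y))$ to $\ell'$.
Proposition~\ref{prop:count}, applied to $T^g$, gives
\[ c_m\le q^g(Qn)^{2Q^3}2^{g\alpha m'}\le n^{1+4q^{3g}}\,2^{\alpha n}. \]
Since $n\ge q\ge2$, we have $9q^4n^2\le n^{10}$. We also have
$11\le2q^{3g}$. Proposition~\ref{prop:lines} now yields
$N_n\le n^{6q^{3g}}2^{\alpha n}$.
\end{proof}

\begin{theorem}\label{thm:uniform}
Let $n_0=1$ and $n_{j+1}=q^{10n_j}$. For every polygonal system of size
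$q$, every $j\ge0$ and every $n\ge n_j$,
\[ 0\le h_n-h\le\frac{7+\log q}{2^j}. \]
\end{theorem}

\begin{proof}
Let $\delta_j=\sup_{n\ge n_j}(h_n-h)$, so that $\delta_0\le\log q$. Take
$g=n_j$ and $n\ge q^{10g}$. As $(\log n)/n$ is decreasing in this range,
\[ 6q^{3g}\,\frac{\log n}{n}\le\frac{60g\log q}{q^{7g}}\le\frac1g . \]
Since $h\ge0$, Theorem~\ref{thm:half} gives
$\delta_{j+1}\le\delta_j/2+3/n_j$. Using $n_i\ge1024^i$, we obtain
\[ 2^j\delta_j\le\log q+6\sum_{i<j}\frac{2^i}{n_i}\le\log q+7.
   \qedhere \]
\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm which takes a polygonal system with real algebraic
coefficients and a rational $\epsilon>0$, and returns a rational number
within $\epsilon$ of its entropy.

In particular, this algorithm computes the topological entropy of Lozi
maps, and of continuous injective piecewise affine maps of a compact
polygon into itself, when their coefficients are algebraic.
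\end{theorem}

\begin{proof}
Choose $j$ with $(7+\log q)2^{-j}\le\epsilon/2$, and put $n=n_j$. A word is
admissible if and only if a finite system of polynomial inequalities with
algebraic coefficients has a real solution, and this is decidable. So we
can compute $N_n$, and then $h_n$ up to $\epsilon/2$. The second statement
follows from Proposition~\ref{prop:top}.
\end{proof}

The coefficients have to be given exactly. An algorithm that used only
approximations of them would compute a continuous function, which is
excluded by \cite{Yildiz}.

For a fixed system of positive entropy, the convergence is eventually much
faster, and words of length $O(\epsilon^{-1}\log\epsilon^{-1})$ are enough.

\begin{corollary}
If a polygonal system has entropy $h>0$, there is a constant $D$ such that
$2^{hn}\le N_n\le n^D2^{hn}$ for all large $n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:half} with $g$ so large that $h_g/2+2/g\le h$.
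\end{proof}

\section{A tower is necessary}\label{sec:lower}

We now build clocks that last for a tower of exponentials of steps, while
the system keeps producing entropy. As in the yardstick constructions of
Stockmeyer \cite{Stockmeyer}, each clock is used to handle the counter of
the next one. What matters here is that each level slows the system down
by a constant factor only.

\subsection{Programs}

A \emph{program} is a finite directed multigraph in which each edge
carries a rational open convex polygon in the square $(0,1)^2$, its
domain, and an invertible rational affine map that sends this domain into
the square. We require that the edges leaving a vertex have disjoint
domains, and that the edges entering a vertex have disjoint images. By
placing one integer translate of the square in the plane for each vertex,
we see a program as a polygonal affine system with one piece per edge.

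We only follow \emph{generic} points $(x,y)$, those for which $1,x,y$ are
linearly independent over $\mathbb Q$. They remain generic along their
orbits and never lie on a rational line. A \emph{run} is a path followed
by a generic point, starting from any vertex. Since cells are open, the
runs are exactly the admissible words. In particular, a program whose runs
have bounded length has entropy zero.

A program may have \emph{entries}, with no incoming edge, and \emph{exits},
with no outgoing edge. With one entry and one exit, it computes a partial
map on generic points. We can \emph{wire} programs together by identifying
exits with entries in pairs. We can also \emph{invert} a program by
reversing all its edges. The result computes the inverse map, and its runs
have the same lengths.

Given $K\ge2$, we view $x$ and $y$ as stacks of digits in base $K$, with
the most significant digit on top. A \emph{$K$-move} is a map
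\[ (x,y)\mapsto\Bigl(Kx-a,\ \frac{\pi(a)+y}{K}\Bigr),
   \qquad a=\lfloor Kx\rfloor, \]
where $\pi$ is a permutation of the digits. It pops $a$ from $x$ and pushes
$\pi(a)$ on $y$. We write $B_K$ for the $K$-move with $\pi=\mathrm{id}$, and
$Z_K$ for the map $(x,y)\mapsto(x,y/K)$, which pushes a zero on $y$.

\begin{lemma}\label{lem:tools}
Suppose we have programs for a $K$-move $M$ and for $Z_K$. Each operation
below is then computed by an acyclic wiring of copies of these programs, of
their inverses, and of additional edges. The wiring and the additional
edges do not depend on $K$.
\begin{enumerate}
\item Add or subtract, modulo $K$, either $1$ or the top digit of one
stack to the top digit of the other stack.
\item The move $B_K$.
\item The \emph{test}, which leaves $(x,y)$ unchanged and takes one of two
exits, \emph{zero} or \emph{nonzero}, according to the top digit of $y$.
\end{enumerate}
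\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ takes one edge, so the two stacks play symmetric
roles.

(1) We add whole stacks and make their tails cancel, in the manner of
register programs \cite{BC}. Write $y=(c+y')/K$, where $c$ is the top
digit. For $d\in\{0,1\}$, let $E_d$ be the program that runs $M^{-1}$, then
$y\mapsto(d+y)/2$, then $M$. It leaves $x$ unchanged and replaces $y$ by
\[ y_d=\frac{c+(d+y')/2}{K}. \]
For $\kappa\in\{\pm1,\pm2\}$, the shear $x\mapsto x+\kappa y\bmod1$ is a
program with at most three edges. Running $E_d$, this shear, and
$E_d^{-1}$ adds $\kappa y_d$ to $x$ modulo $1$ and restores $y$. Now
\[ 2y_0-y=\frac cK,\qquad 2y_1-2y_0=\frac1K . \]
So we can add $c/K$ or $1/K$ to $x$ modulo $1$. This adds $c$ or $1$ to its
top digit modulo $K$, and changes nothing else. The inverse programs
subtract.

(2) Push a zero on $y$, and add to it the top digit of $x$. Subtract the
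result from the top digit of $x$. Pop the zero that is now on top of $x$.

(3) If $y>1/2$, go to the exit \emph{nonzero}. If $y<1/2$, subtract $1$
from the top digit of $y$, and branch according to whether the new value
exceeds $1/2$. It does exactly when the digit was zero. In each branch, add
$1$ back. The first branch ends at the exit \emph{zero}. The second goes to
the exit \emph{nonzero} by an identity edge with domain $\{y<1/2\}$. The two
edges that enter this exit have disjoint images.
\end{proof}

\subsection{Long moves}

Let $K_0=2$ and $K_{j+1}=K_j^{K_j}$.

\begin{proposition}\label{prop:moves}
There is a constant $A$ such that, for every $j$, some $K_j$-move and the
map $Z_{K_j}$ are computed by programs with at most $A^{j+1}$ edges, in
which every run has length at most
\[ \tau_j=A^j\log K_j. \]
The labels of the edges come from a fixed finite set, and the programs can
be constructed in time $2^{O(j)}$.
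\end{proposition}

\begin{proof}
For $j=0$, the maps $B_2$ and $Z_2$ take one step. Suppose that we have the
programs for $K=K_j$.

Let $G$ be a program after which the top digit of $y$ is the same as
before. We use this digit as a counter to run $G$ exactly $K$ times. The
inverse of the test has two entries, \emph{zero} and \emph{nonzero}. Wire in
sequence $Z_K$, the inverse test (by its entry \emph{zero}), $G$, the
addition of $1$ to the top digit of $y$, and the test. Identify the exit
\emph{nonzero} of the test with the entry \emph{nonzero} of the inverse
test, and call this vertex the \emph{junction}. Wire the exit \emph{zero}
of the test to $Z_K^{-1}$. The resulting program pushes a counter, runs $G$
with the counter equal to $0,1,\dots,K-1$, and pops the counter.

First let $G$ consist of $B_K^{-1}$, $Z_K$ and $B_K$. It inserts a zero under
the counter. The whole program pushes $K$ zeros, so it computes
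$Z_{K_{j+1}}$.

Next, let $a$ and $c$ be the top digits of $x$ and $y$. Let $G$ perform,
modulo $K$,
\[ (a,c)\mapsto(a+c,c)\mapsto(a+c,-a)\mapsto(c,-a), \]
and then $B_K$. This pops $a$ from $x$ and inserts $-a$ under the counter.
The whole program pops digits $a_1,\dots,a_K$ from $x$ and pushes
$-a_1,\dots,-a_K$ in turn on $y$. This is a $K_{j+1}$-move.

In both cases the number of edges is multiplied by at most a constant. It
remains to bound the length of a run, wherever it starts. Between two
consecutive visits to the junction, the run crosses each component of the
cycle from entry to exit. So the top digit of $y$ increases by $1$ modulo
$K$, and it is nonzero at the second visit. There are thus at most $K$
visits. Once cut at the junction, the wiring is acyclic and has a bounded
number of components. Hence every run has length $O(K\tau_j)$, with an
absolute constant. Since $K\log K=\log K_{j+1}$, this is at most
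$\tau_{j+1}$ when $A$ is large enough.
\end{proof}

\subsection{The lower bounds}

We will use the following remark twice. Two rational affine functions that
agree at a generic point are equal. So if two runs transform the first
coordinate $x$ of their starting points into $Lx-a$ and $Lx-a'$, for
integers $L$ and $a\neq a'$, then they are different words.

\begin{theorem}\label{thm:slow}
There is a constant $c$ such that, for every large $j$, some rational affine
system of size at most $c^j$ has entropy zero and satisfies
$h_n\ge c^{-j}$ for some $n\ge K_{j-1}$.
\end{theorem}

\begin{proof}
Take the program for the $K_j$-move. It has size $q=2^{O(j)}$, and entropy
zero because its runs are bounded. By the remark, it has at least $K_j$ runs
from entry to exit. For large $j$, some $n\le\tau_j$ thus satisfies
$N_n\ge K_j/\tau_j\ge\sqrt{K_j}$. This gives $h_n\ge A^{-j}/2$. Since
$N_n\le q^n$, it also gives
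\[ n\ge\frac{K_{j-1}\log K_{j-1}}{2\log q}\ge K_{j-1}. \qedhere \]
\end{proof}

For $q=c^j$ and $\epsilon=c^{-j}/2$, Theorem~\ref{thm:uniform} asks for a
length which is a tower of exponentials of height $O(j)$, while $K_{j-1}$ is
at least a tower of $j$ twos. So in this range the height is optimal up to a
constant factor.

We finally show that no other algorithm avoids the tower. Recall that a
function is \emph{elementary} in growth if it is bounded by a tower of
exponentials of fixed height.

\begin{theorem}\label{thm:hard}
No algorithm computes the entropy of a rational polygonal affine system up to
$\epsilon$ in time elementary in $1/\epsilon$ and in the length of the
description of the system.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be a deterministic machine with $r$ counters, initially
zero. An instruction either increments a counter, or branches on whether a
counter is zero and decrements it if it is not. Fix $j$ and let $K=K_j$. We
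build a program that repeats the following round.
\begin{enumerate}
\item Push $r+1$ zeros on $x$, in base $K$. These digits are the $r$ counters
and a clock.
\item Simulate $\mathcal M$. Before each instruction, add $1$ to the clock
modulo $K$ and test it. If it is zero, the run ends.
\item When $\mathcal M$ halts, move the $r+1$ digits to $y$ with $B_K$. Run
the $K_{j+1}$-move, and return to the start.
\end{enumerate}
To act on the $i$-th digit of $x$, we run $B_K$ $i-1$ times, use
Lemma~\ref{lem:tools}, and run $B_K^{-1}$ $i-1$ times in each branch. Several
transitions of $\mathcal M$ may lead to the same instruction, so we keep a
history, as in \cite{Bennett}. Number the transitions, including the initial
one, from $0$ to $D-1$, and end transition $d$ with the edge
$y\mapsto(d+y)/D$. These edges have disjoint images, so we do obtain a
program. It is constructed in time polynomial in $|\mathcal M|$ and $2^j$.

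In a round, at most $K-1$ instructions are executed. So the counters do not
overflow, and the simulation is faithful.

Suppose that $\mathcal M$ does not halt within $K-1$ instructions. A run from
the start then ends in phase (2). Any other run ends or reaches the start in
bounded time. Indeed, the subprograms have bounded runs, and each complete
instruction increases the clock and leaves it nonzero, whatever its initial
value. So all runs are bounded, and $h=0$.

Suppose now that $\mathcal M$ halts within $K-1$ instructions. Then every
generic point at the start completes a round, in a number of steps at most
\[ t=O\bigl((r+1)K\tau_j+\tau_{j+1}\bigr)\le A'(r+1)A^j\log K_{j+1}, \]
where $A'$ is an absolute constant. A round replaces $x$ by
$K_{j+1}x\bmod1$. By the remark, $k$ rounds give at least $K_{j+1}^k$
admissible words of length at most $kt$. Hence
\[ h\ge\frac{\log K_{j+1}}{t}\ge\frac1{A'(r+1)A^j}. \]

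An elementary algorithm for the entropy would therefore decide whether
$\mathcal M$ halts within $K_j-1$ instructions, in time elementary in
$|\mathcal M|+j$. Now take any language decidable in elementary time.
Counter machines simulate Turing machines with elementary overhead
\cite{Minsky}. So from an input $u$ we obtain, in polynomial time, a counter
machine that halts if and only if $u$ is in the language, and that does so in
elementary time. For long inputs this time is less than $K_{|u|}$. Taking
$j=|u|$, we would decide all such languages within one fixed elementary time
bound. This contradicts the time hierarchy theorem \cite{HS}.
\end{proof}

\section*{Open Problems}

The maps of Section~\ref{sec:lower} are partial and discontinuous. We do not
know whether the tower is still necessary for homeomorphisms, or for a fixed
number of pieces. For Lozi maps in particular, the uniform rate of
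convergence could be far better than that of Theorem~\ref{thm:uniform}.

It would also be interesting to go beyond projective maps. We used the fact
that the image of a line meets each piece in a single interval. The image of a
curve under a semialgebraic map can return to the same piece many times, and
our description of the orbits by letters then breaks down. Is the growth rate
of the number of itineraries computable for every injective semialgebraic map
of the plane?

\begin{thebibliography}{99}

\bibitem{Bennett} C.~H. Bennett, \emph{Logical reversibility of
computation}, IBM J. Res. Develop. \textbf{17} (1973).

\bibitem{BC} M.~Ben-Or and R.~Cleve, \emph{Computing algebraic formulas using
a constant number of registers}, SIAM J. Comput. \textbf{21} (1992).

\bibitem{Buzzi} J.~Buzzi, \emph{Maximal entropy measures for piecewise affine
surface homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{29} (2009).
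arXiv:0709.2010.

\bibitem{HS} J.~Hartmanis and R.~E. Stearns, \emph{On the computational
complexity of algorithms}, Trans. Amer. Math. Soc. \textbf{117} (1965).

\bibitem{Hennie} F.~C. Hennie, \emph{One-tape, off-line Turing machine
computations}, Information and Control \textbf{8} (1965).

\bibitem{Hofbauer} F.~Hofbauer, \emph{On intrinsic ergodicity of piecewise
monotonic transformations with positive entropy}, Israel J. Math.
\textbf{34} (1979).

\bibitem{IS} Y.~Ishii and D.~Sands, \emph{Lap number entropy formula for
piecewise affine and projective maps in several dimensions}, Nonlinearity
\textbf{20} (2007).

\bibitem{Jeandel} E.~Jeandel, \emph{Computability of the entropy of one-tape
Turing machines}, STACS 2014. arXiv:1302.1170.

\bibitem{Katok} A.~Katok, \emph{The growth rate for the number of singular
and periodic orbits for a polygonal billiard}, Comm. Math. Phys.
\textbf{111} (1987).

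\bibitem{Koiran} P.~Koiran, \emph{The topological entropy of iterated
piecewise affine maps is uncomputable}, Discrete Math. Theor. Comput. Sci.
\textbf{4} (2001).

\bibitem{Milnor} J.~Milnor, \emph{Is entropy effectively computable?}, note,
Stony Brook, 2002.

\bibitem{Minsky} M.~Minsky, \emph{Computation: Finite and Infinite Machines},
Prentice-Hall, 1967.

\bibitem{MS} M.~Misiurewicz and W.~Szlenk, \emph{Entropy of piecewise
monotone mappings}, Studia Math. \textbf{67} (1980).

\bibitem{Moore} C.~Moore, \emph{Generalized shifts: unpredictability and
undecidability in dynamical systems}, Nonlinearity \textbf{4} (1991).

\bibitem{Stockmeyer} L.~J. Stockmeyer, \emph{The complexity of decision
problems in automata theory and logic}, Ph.D. thesis, MIT, 1974.

\bibitem{Walters} P.~Walters, \emph{An Introduction to Ergodic Theory},
Springer, 1982.

\bibitem{Yildiz} I.~B. Yildiz, \emph{Discontinuity of topological entropy for
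the Lozi maps}, arXiv:1007.0071.

\end{thebibliography}

\end{document}
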